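\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\TT}{\mathsf T}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\II}{\mathsf I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
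\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\title[Irreducible Characters of Exceptional Lie Superalgebras]{Irreducible Characters of Exceptional Lie Superalgebras in Characteristics $3$ and $5$ via Semisimplification of Tilting Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible characters of the ten Elduque and Cunha Lie superalgebras and of $\mathfrak{el}(5;3)$ in characteristic $3$, and of $\mathfrak{el}(5;5)$ in characteristic $5$. We treat both restricted representations and representations of the corresponding algebraic supergroups. The answer is in terms of $p$-Kazhdan--Lusztig polynomials of affine type $F_4$, $E_6$, $E_7$ and $E_8$. It is a special case of a theorem in the Verlinde category $\Ver_p$. Let $G$ be a reductive group with no factor of type $G_2$, and let $e$ be a regular nilpotent element of a Levi subalgebra whose Coxeter number is less than $p$. We express the character of every simple highest weight module over the hyperalgebra of the semisimplification of $\Lie G$ along $e$ through tilting characters of $G$. The main step is that semisimplification preserves the indecomposability of tilting modules near their highest weight.
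\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The classification in \cite{BGL} of finite-dimensional modular Lie superalgebras with indecomposable Cartan matrix contains fourteen exceptional ones that exist only in characteristic $3$ or $5$. These are the ten Elduque and Cunha Lie superalgebras, the Elduque Lie superalgebras $\mathfrak{el}(5;3)$ and $\mathfrak{el}(5;5)$, and two Brown Lie superalgebras. Kannan \cite{Kan} obtained the first twelve by semisimplifying the Lie algebra of an exceptional algebraic group along a nilpotent element. He proposed using the same functor to study their representations, and observed that even the sizes of the simple modules were essentially unknown.

In this paper, we compute the characters of these simple modules. The twelve cases are listed below. In each row $G$ is simply connected, $I$ is a set of simple roots (numbered as in Bourbaki for type $E$), and $\ov\g$ is the semisimplification of $\g=\Lie G$ along $e=\sum_{i\in I}e_i$, as identified in \cite[\S\S4--5]{Kan}.

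\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
$p$ & $G$ & $I$ & $\ov\g$ & $\ov\g_{\ov 0}$ modulo its center\\ \midrule
$3$ & $F_4$ & a long root & $\g(1,6)$ & $\mathfrak{sp}_6$\\ \midrule
$3$ & $E_6$ & $2$ & $\g(2,6)^{(1)}$ & $\mathfrak{psl}_6$\\
 & & $1,2$ & $\g(3,3)^{(1)}$ & $\mathfrak o_7$\\
 & & $1,2,6$ & $\g(2,3)^{(1)}$ & $\mathfrak{psl}_3\oplus\mathfrak{sl}_2$\\ \midrule
$3$ & $E_7$ & $1$ & $\g(4,6)$ & $\mathfrak o_{12}$\\
 & & $1,7$ & $\mathfrak{el}(5;3)$ & $\mathfrak o_9\oplus\mathfrak{sl}_2$\\
 & & $1,2,7$ & $\g(4,3)$ & $\mathfrak{sp}_6\oplus\mathfrak{sl}_2$\\ \midrule
$3$ & $E_8$ & $1$ & $\g(8,6)$ & $\mathfrak e_7$\\
 & & $1,2$ & $\g(6,6)$ & $\mathfrak o_{13}$\\
 & & $1,2,8$ & $\g(8,3)$ & $\mathfrak f_4\oplus\mathfrak{sl}_2$\\
 & & $1,2,6,8$ & $\g(3,6)$ & $\mathfrak{sp}_8$\\ \midrule
$5$ & $E_8$ & $2,3,4$ & $\mathfrak{el}(5;5)$ & $\mathfrak o_{11}$\\
\bottomrule
\end{tabular}
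\end{center}

Each $\ov\g$ is the Lie superalgebra of a connected algebraic supergroup $\ov G$. Write $\MM(\kappa)$ and $\LL(\kappa)$ for the Verma module and the simple module of highest weight $\kappa$ over the hyperalgebra of $\ov G$. Every simple $\ov G$-module is some $\LL(\kappa)$. We prove that
\begin{equation}\label{introformula}
\sum_\gamma\,[\MM(\kappa+\gamma):\LL(\kappa)]\,e^{-\gamma}\ \equiv\ \Omega\cdot\sum_\mu \varepsilon(\mu)\,(\TT(\lambda):\nabla(\mu))\,e^{\ov\mu-\ov\lambda}
\end{equation}
up to terms of height at most $-p^r$, for any $r\ge1$ (Theorem \ref{superthm}). Here $\TT(\lambda)$ is an indecomposable tilting $G$-module whose highest weight is given explicitly in terms of $\kappa$ and $r$. The coefficient $\varepsilon(\mu)$ is $0$ or $\pm1$, and $\Omega$ is a product over the Jordan blocks of $e$. By a theorem of Riche and Williamson \cite{RW}, the multiplicities on the right are values of $p$-Kazhdan--Lusztig polynomials. There is no restriction on $\kappa$. The characters of the simple restricted $\ov\g$-modules follow in Corollary \ref{restricted}.

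Formula \eqref{introformula} is a consequence of the main theorem, Theorem \ref{maint}. That theorem applies to the semisimplification of $\Lie G$ along a regular nilpotent element of any Levi subalgebra with Coxeter number less than $p$, provided $G$ has no factor of type $G_2$. In general the result is a Lie algebra in $\Ver_p$ rather than a Lie superalgebra; see \cite{APS} for the structure of such Lie algebras.

The difficulty is that semisimplification is not exact. As a functor from $G$-modules to $\ov G$-modules it is in general not full either, even on tilting modules (see \S\ref{remarks}). We show that near the highest weight of a large tilting module, every singular vector of the semisimplification does lift to a singular vector for $G$. The obstructions to lifting lie in a spectral sequence, and we prove that they vanish by induction on the weight. It follows that the semisimplification agrees near its top with an indecomposable projective module over a Frobenius kernel. Reciprocity then gives the simple characters.

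As far as we know, no general character formula was available for any Lie superalgebra in the table. Highest weight theory for quasireductive supergroups is developed in \cite{Shi}. The simple modules of the three exceptional supergroups of characteristic $0$ type are classified in \cite{CSW}, and those of general linear groups in $\Ver_p$ are studied in \cite{Ven,Kan2,Uti}. Two of our tools come from earlier work. The cohomological form of semisimplification in \S\ref{derived} and \S\ref{jordan} is close to the functor of Baine, Fell, Romanov, Sherman and Williamson \cite{BFRSW}, and to Gruber's minimal tilting complexes \cite{Gru}. Extracting simple characters from tilting characters through Frobenius kernels is an idea of Andersen \cite{And} and Sobaje \cite{Sob} for reductive groups; Soergel \cite{Soe} proved a similar reciprocity in category $\mathcal O$. The new ingredients are the results of \S\ref{sstilt}.

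The two Brown Lie superalgebras are not covered, and we leave their characters as an open problem.

\section{Tilting Modules}
In this section, we fix notation and collect what we need about reductive groups. Our general reference is \cite{Jan}.

\subsection{Notation}
Let $\KK$ be an algebraically closed field of characteristic $p>2$. Let $G$ be a connected reductive group over $\KK$ with no simple factor of type $G_2$. Fix a maximal torus and a Borel subgroup, with character lattice $X$, roots $R\supset R^+$, simple roots $\Sigma$ and Weyl group $W$. Fix $I\subsetneq\Sigma$. Let $L$ be the corresponding Levi subgroup, with roots $R_L$ and Weyl group $W_L$. Let $U$ and $U^-$ be the unipotent radicals with roots $R^+\setminus R_L$ and $-(R^+\setminus R_L)$. Their Lie algebras are denoted $\mathfrak l$, $\uu$, $\uu^-$. \emph{We assume throughout that every simple factor of $L$ has Coxeter number less than $p$.}

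Let $\ov X=X/\Z R_L$, the character group of the center $Z(L)$, and write $\mu\mapsto\ov\mu$ for the projection. Choose a homomorphism $\hgt:X\to\mathbb Q$, called \emph{height}, which is $0$ on $I$ and $1$ on $\Sigma\setminus I$. Every $L$-module is graded by $\ov X$, and hence by height. Let $\varpi$ be the sum of the roots of $U$. It is a character of $L$, and $\langle\varpi,\alpha^\vee\rangle>0$ for $\alpha\in\Sigma\setminus I$.

We write $\Delta(\lambda)$, $\nabla(\lambda)$ and $\TT(\lambda)$ for the Weyl, induced and indecomposable tilting $G$-modules, and add a subscript for $L$. Good filtrations and Weyl filtrations are preserved by tensor products and by restriction to $L$ \cite[II.4.21, II.4.24]{Jan}. The following holds for every $p$.

\begin{thm}[\cite{RW}]\label{rw}
Let $\lambda_0$ lie in the closure of the fundamental alcove for the $p$-dilated dot action of the affine Weyl group, and let $W_{\lambda_0}$ be its stabilizer. Consider the elements $w$ of the affine Weyl group that are minimal in $Ww$ and maximal in $wW_{\lambda_0}$. For such $w$,
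\[\ch\TT(w\cdot\lambda_0)=\sum_y{}^pn_{y,w}(1)\,\ch\nabla(y\cdot\lambda_0),\]
where $y$ runs over the same set and ${}^pn_{y,w}$ is the antispherical $p$-Kazhdan--Lusztig polynomial.
\end{thm}

\subsection{Deep Weights}
For an integer $D\ge1$, call a dominant weight $\lambda$ \emph{$D$-deep} if $\langle\lambda,\alpha^\vee\rangle\ge3D$ for all $\alpha\in\Sigma\setminus I$.

\begin{lem}\label{deep}
Let $\lambda$ be $D$-deep and let $M=\TT(\lambda)$. The following hold in heights greater than $\hgt\lambda-D$.
\begin{enumerate}
\item $H^s(U,M)=0$ for $s>0$, and the $L$-module $M^U$ has a good filtration.
\item The action map $\Dist(U^-)\otimes\Delta_L(\lambda)\to\Delta(\lambda)$ is bijective, and $\ch M$ agrees with $\ch\KK[U]\cdot\sum_\mu(M:\nabla(\mu))\ch\nabla_L(\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
The cohomology $H^s(U,N)$ in height $h$ depends only on the part of $N$ of height at least $h$. So we need only consider the factors $\nabla(\mu)$ of $M$ with $\hgt\mu>\hgt\lambda-D$. Since $\mu\le\lambda$, these satisfy $\langle\mu,\alpha^\vee\rangle>D$ for $\alpha\in\Sigma\setminus I$.

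Restriction to the big cell embeds $\nabla(\mu)$ in $\Ind_L^{LU}\nabla_L(\mu)=\KK[U]\otimes\nabla_L(\mu)$. The latter is injective over $U$, with invariants $\nabla_L(\mu)$. By Weyl's character formula,
\[\ch\nabla(\mu)=\ch\KK[U]\cdot\sum_w(-1)^{\ell(w)}\ch\nabla_L(w\cdot\mu),\]
summed over the minimal representatives of $W_L\backslash W$. If $w\ne1$, then $w\cdot\mu\le s_\alpha\cdot\mu$ for some $\alpha\in\Sigma\setminus I$, so $\hgt(w\cdot\mu)<\hgt\lambda-D$. Thus the embedding is bijective in the stated range. This proves (1) and the character identity. The map in (2) is surjective, and both sides have the same character in this range.
\end{proof}

The dual $\TT(\lambda)^*$ is an indecomposable tilting module whose highest weight is $D$-deep for the positive system $R_L^+\cup-(R^+\setminus R_L)$. So any statement about $\TT(\lambda)$ and $U$ has a counterpart for $\TT(\lambda)^*$ and $U^-$, with heights negated. We call this the \emph{dual statement}.

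\begin{lem}\label{summand}
If there are $G$-maps $\Delta(\mu)\to\TT(\lambda)\to\nabla(\mu)$ with nonzero composite, then $\mu=\lambda$.
\end{lem}
\begin{proof}
There is no $\Ext^1$ from a module with a Weyl filtration to one with a good filtration. Hence the two maps extend and lift to maps $\TT(\mu)\to\TT(\lambda)\to\TT(\mu)$. The composite is nonzero on the line of weight $\mu$, so it is not nilpotent and is therefore invertible. Thus $\TT(\mu)$ is a summand of $\TT(\lambda)$.
\end{proof}

\section{Computing Characters Using Semisimplification}
In this section, we semisimplify the hyperalgebra of $G$ and its tilting modules, and prove the main theorem. For tensor categories and semisimplification, see \cite{EGNO,EO}.

\subsection{The Verlinde Category of $L$}\label{derived}
Let $\cV$ be the semisimplification of the category $\Tilt L$ of tilting $L$-modules, and write $N\mapsto\ov N$ for the semisimplification functor. Let
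\[\cA=\{\mu\in X: 0<\langle\mu+\rho_L,\alpha^\vee\rangle<p\text{ for all }\alpha\in R_L^+\}.\]
For $\mu\in\cA$ the module $\TT_L(\mu)=\Delta_L(\mu)=\nabla_L(\mu)$ is simple. The objects $V_\mu=\ov{\TT_L(\mu)}$ for $\mu\in\cA$ are the simple objects of $\cV$, and the other indecomposable tilting modules are negligible \cite{GM,AP}. Objects of $\cV$ inherit the gradings by $\ov X$ and by height. The \emph{character} $\ch V$ of an object is its class in the Grothendieck ring $K(\cV)$. We complete this ring in the direction of decreasing height.

The inclusion $K^b(\Tilt L)\to D^b(\Rep L)$ is a symmetric monoidal equivalence, since tilting modules generate and have no higher extensions. So we may replace an $L$-module $N$ by a bounded complex of tilting modules, semisimplify, and take cohomology. This defines objects $\Phi^n(N)\in\cV$ for $n\in\Z$. We extend $\Phi^n$ to all rational modules by filtered colimits, with values in ind-objects. The following properties hold.
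\begin{enumerate}
\item[($\Phi$1)] A short exact sequence of modules gives a long exact sequence. The functor $\Phi^\bullet$ to graded objects of $\cV$, with the Koszul sign rule, is symmetric monoidal. In particular $\Phi^n(N^*)=\Phi^{-n}(N)^*$ for finite-dimensional $N$.
\item[($\Phi$2)] If $N$ is tilting, then $\Phi^0(N)=\ov N$ and $\Phi^n(N)=0$ for $n\ne0$.
\item[($\Phi$3)] If $N$ has a good filtration, then $\Phi^n(N)=0$ for $n>0$, and every morphism $V_\mu\to\Phi^0(N)$ comes from an $L$-map $\TT_L(\mu)\to N$. If $N$ has a Weyl filtration, then $\Phi^n(N)=0$ for $n<0$.
\end{enumerate}
For ($\Phi$3), a module $N$ with a good filtration has a finite resolution $\cdots\to N_1\to N_0\to N$ by tilting modules. Then $\Phi^0(N)$ is a quotient of $\ov{N_0}$ in the semisimple category $\cV$, and $\Tilt L\to\cV$ is full. The last assertion follows by duality.

Taking Euler characteristics gives a ring homomorphism $\psi$ from characters of $L$ to $K(\cV)$, with $\psi(\ch N)=\sum_n(-1)^n\ch\Phi^n(N)$. If $\mu=w\cdot\mu_0$ with $\mu_0\in\cA$ and $w\in W_L\ltimes p\Z R_L$, put $\varepsilon(\mu)=(-1)^{\ell(w)}$. If there are no such $w$ and $\mu_0$, put $\varepsilon(\mu)=0$. The formula of \cite{GM,AP} for the multiplicities of non-negligible summands says that
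\begin{equation}\label{fusion}
\psi(\ch\nabla_L(\mu))=\varepsilon(\mu)\ch V_{\mu_0}.
\end{equation}

\subsection{Explicit Description by Jordan Blocks}\label{jordan}
Let $e=\sum_{\alpha\in I}e_\alpha$, and let $\tau$ be the sum of the positive coroots of $L$. Then $e$ has degree $2$ for the grading by $\tau$. Also $e^{[p]}=0$, because $\mathfrak l$ has nothing in degree $2p$. So every $L$-module is a graded $\KK[e]/(e^p)$-module. Let $\cS$ be the stable category of such modules. Write $J_i(c)$ for the Jordan block of size $i$ whose degrees are symmetric about $c$; in general $(c)$ denotes a shift of degrees by $c$. Call a graded module \emph{centered} if all its blocks of size less than $p$ have $c=0$.

The blocks $J_i(0)$ are restrictions of tilting $SL_2$-modules. So centered modules are closed under tensor products and duals. For $i<p$ we have $J_i(c)[1]=J_{p-i}(c-p)$ in $\cS$. Moreover $\Hom_\cS(\KK,J_i(c))$ is nonzero only if $c=1-i$. It follows that the centered modules form a copy of $\Ver_p$ in $\cS$, and that $\Hom_\cS(N,N'[n])=0$ for centered $N,N'$ and $n\neq 0$. Thus sums of shifts of centered modules form a triangulated tensor subcategory $\cS_0$, equivalent to the category of graded objects of $\Ver_p$. Its degree $n$ part consists of the blocks with $c=np$.

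\begin{lem}\label{centered}
Negligible tilting $L$-modules are projective over $\KK[e]/(e^p)$, and all tilting $L$-modules are centered.
\end{lem}
\begin{proof}
We may assume that $L$ is semisimple and simply connected. If $\mu$ is singular, the support variety of $\nabla_L(\mu)$ contains no regular nilpotent element \cite[Theorem 6.2.1]{NPV}, so $\nabla_L(\mu)$ is projective over $\KK[e]/(e^p)$. By translation onto a wall and back, each $\TT_L(\mu)$ with $\mu\notin\cA$ is a summand of $N\otimes N'$, where $N'$ is filtered by such modules \cite[II.E]{Jan}. This proves the first claim.

If a tilting module has a block $J_i(c)$ with $i<p$, then its $n$-th tensor power has a non-projective block symmetric about $nc$. Since $\cA$ is finite, only finitely many non-projective blocks occur in tilting modules. Hence $c=0$.
\end{proof}

We obtain a faithful exact symmetric monoidal functor $F:\cV\to\Ver_p$, which sends $\ov N$ to the semisimplification of $N$ along $e$ in the sense of \cite{Kan}. Apply restriction to a complex of tilting modules representing an $L$-module $N$. This shows that $N$ lies in $\cS_0$, and that $F\Phi^n(N)$ is its degree $n$ part, naturally and compatibly with tensor products. In particular, $F\Phi^0(N)$ is the semisimplification of the blocks of $N$ with $c=0$.

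\begin{lem}\label{adjoint}
The $L$-module $\g$ is tilting. Every block of size $p$ in $\g$ or $\g^*$ has negative lowest degree and positive highest degree.
\end{lem}
\begin{proof}
Since $G$ has no factor of type $G_2$, we have $\langle\beta,\alpha^\vee\rangle\le2$ for all roots $\alpha,\beta$. So every $L$-dominant weight of $\g$ lies in the closure of the fundamental alcove of $L$. Hence $\g$ is a direct sum of simple tilting modules \cite[II.5.6]{Jan}.

For the second claim it suffices to show that $\langle\beta,\tau\rangle<2p-2$ for all $\beta\in R$. This is clear for $\beta\in R_L$. Otherwise, let $h_j\le p-1$ be the Coxeter numbers of the components of $R_L$, and let $\beta_j$ be the orthogonal projections of $\beta$ to their spans. Then
\[\langle\beta,\tau\rangle\le\sum_{\alpha\in R_L^+}\langle\beta,\alpha^\vee\rangle\langle\alpha,\beta^\vee\rangle=2\sum_jh_j\frac{|\beta_j|^2}{|\beta|^2}<2(p-1).\]
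The equality holds because, on the span of the $j$-th component, the invariant operator $x\mapsto\sum_{\alpha>0}\langle x,\alpha^\vee\rangle\alpha$ has trace $h_j$ times the rank and is therefore the scalar $h_j$. The last inequality is strict because $\beta$ is not in the span of $R_L$.
\end{proof}

The periodicity used in the next proof is the analog for $\KK[e]/(e^p)$ of a theorem of Almkvist and Fossum \cite{AF} for cyclic groups.

\begin{lem}\label{sym}
Let $Y$ be one of $\uu^*$, $\mathfrak l^*$, $(\uu^-)^*$. Then $\Phi^n(\Sym Y)=0$ for $n>0$, and the natural map $\Sym\ov Y\to\Phi^0(\Sym Y)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $J$ be any graded block of size $i$, generated by a vector $x$ of degree $w$. We claim that $\Sym^mJ$ is projective for $p-i<m<p$, and that multiplication by $x^p$ is an isomorphism in $\cS$,
\begin{equation}\label{period}
(\Sym^mJ)(pw)\xrightarrow{\ \sim\ }\Sym^{m+p}J\qquad(m\ge0).
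\end{equation}

First let $i=p$. For $0<j<p$ the module $\bigwedge^jJ$ is a summand of $J^{\otimes j}$, hence projective. For $m>0$ the Koszul complex therefore gives $\Sym^mJ\cong(\bigwedge^pJ\otimes\Sym^{m-p}J)[p-1]$ in $\cS$. So $\Sym^mJ$ is projective if $p\nmid m$, and has a single non-projective block if $p\mid m$. In the latter case $x^m$ is killed by $e$ and spans the lowest degree, so it spans that block. This proves the claim for $i=p$.

For $i<p$, write $J=J'/\KK y$, where $J'$ has size $i+1$ and $y$ spans its socle. Multiplication by $y$ gives exact sequences
\[0\to\Sym^{m-1}J'\to\Sym^mJ'\to\Sym^mJ\to0,\]
up to a shift in the first term, which commute with multiplication by $x^p$. The claim follows by descending induction on $i$. For $m=0$ we use that $\Sym^{p-1}J'$ is projective.

To prove the lemma we may apply $F$, and by the K\"unneth formula we may replace $Y$ by one of its blocks $J$. If $J=J_1(0)$, there is nothing to prove. Otherwise $w<0$, by Lemmas \ref{centered} and \ref{adjoint}. For $m<p$ the module $\Sym^mJ$ is a summand of $J^{\otimes m}$, so it is centered and semisimplifies to $\Sym^m\ov J$. Since $\Sym^{p-1}\ov J=0$, these terms make up all of $\Sym\ov J$. By \eqref{period}, the terms with $m\ge p$ lie in negative degrees of $\cS_0$.
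\end{proof}

\subsection{The Semisimplified Hyperalgebra}\label{hyper}
We let $L$ act on $G$ by conjugation.

\begin{prop}\label{coords}
Let $\Gamma$ be one of $U^-$, $L$, $U$, and let $Y=(\Lie\Gamma)^*$. The completed local ring of $\Gamma$ at $1$ is isomorphic to the completion of $\Sym Y$, compatibly with $e$, $\tau$ and the $\ov X$-grading. Consequently $\Phi^n(\Dist\Gamma)=0$ for $n<0$. Moreover $\Phi^n(\KK[U])=0$ for $n>0$, and $\ch\Phi^0(\KK[U])=\ch\Sym(\ov\uu^*)$.
\end{prop}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal at $1$. The obstructions to lifting $Y=\mathfrak m/\mathfrak m^2$ successively to $\mathfrak m/\mathfrak m^{j+1}$, as a graded $\KK[e]/(e^p)$-module, lie in $\Hom_\cS(Y,(\Sym^jY)[1])$. This group is zero, because $Y$ is centered and $\Phi^1(\Sym^jY)=0$. Taking the homogeneous component of a lift makes it compatible with $\ov X$. This gives the isomorphism. For $\Gamma=U$ the $\ov X$-components are finite-dimensional, so $\KK[U]\cong\Sym\uu^*$.

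The connecting maps for the $\mathfrak m$-adic filtration now vanish after applying $F$, and hence vanish. The remaining claims follow from Lemma \ref{sym}.
\end{proof}

Put
\[\cD=\Phi^0(\Dist G),\qquad\cD^-=\Phi^0(\Dist U^-),\qquad\cD^0=\Phi^0(\Dist L),\qquad\cD^+=\Phi^0(\Dist U).\]
By ($\Phi$1) and Proposition \ref{coords}, these are cocommutative Hopf ind-algebras in $\cV$. Multiplication $\cD^-\otimes\cD^0\otimes\cD^+\to\cD$ is an isomorphism, and so is multiplication in any other order. The continuous dual of $F\cD$ is the completion of $\Sym(F\ov\g^*)$. So $F\cD$ is the hyperalgebra of a smooth formal group in $\Ver_p$, whose Lie algebra is the semisimplification of $\g$ along $e$. We write $\cD^\pm_+$ for the augmentation ideals.

For tilting $N$, the action $\Dist L\otimes N\to N$ gives an action of $\cD^0$ on $\ov N$. Since $\Tilt L\to\cV$ is full, this is a natural action on all objects of $\cV$, compatible with tensor products. We call it \emph{canonical}. For any $L$-module $N$, the induced action on $\Phi^0(N)$ is canonical, as one sees on a tilting complex. In particular the adjoint action of $\cD^0$ on $\cD$ is canonical.

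By a \emph{$\cD$-module} we mean a module in ind-objects of $\cV$ on which $\cD^0$ acts canonically. If $M$ is a tilting $G$-module, then $\ov M$ is a $\cD$-module. For $\kappa\in\cA$ define the Verma module
\[\MM(\kappa)=\cD\otimes_{\cD^0\cD^+}V_\kappa\cong\cD^-\otimes V_\kappa.\]
Its component of top height is the simple object $V_\kappa$, so it has a unique simple quotient $\LL(\kappa)$. Every simple $\cD$-module whose heights are bounded above is of this form. The multiplicities $[\MM(\xi):\LL(\kappa)]$ are defined by
\[\ch\MM(\xi)=\sum_\kappa[\MM(\xi):\LL(\kappa)]\ch\LL(\kappa).\]
They form a unitriangular matrix, so they determine the characters $\ch\LL(\kappa)$.

A Chevalley involution of $G$ preserves $L$, exchanges $U$ and $U^-$, and acts on $K(\cV)$ by duality. Hence
\[\Theta:=\ch\cD^-=\ch(\cD^+)^*=\ch\Sym(\ov\uu^*).\]
We also put $\Omega=\psi(\ch\KK[U])/\Theta$. Both series have leading term $1$ and depend only on the $L$-module $\uu$.

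\subsection{Frobenius Kernels}\label{frob}
Let $G_r$ be the $r$-th Frobenius kernel, and let $\cD_r$ be the image of $\Phi^0(\Dist G_r)$ in $\cD$. Define $\cD_r^\pm$ and $\cD_r^0$ in the same way. The image of $\Phi^\bullet(\Dist G_r)$ in $\Phi^\bullet(\Dist G)$ is a graded Hopf subalgebra in nonnegative degrees. So $\cD_r$ is a Hopf subalgebra of finite length, and $\cD_r=\cD_r^-\otimes\cD_r^0\otimes\cD_r^+$ in any order. By the PBW theorem for $\Dist U$ and $\Dist U^-$,
\begin{equation}\label{agree}
\cD_r^\pm=\cD^\pm\quad\text{in heights of absolute value less than }p^r.
\end{equation}

The component $\delta_r$ of $\cD_r^+$ of top height consists of integrals. The integrals of a finite Hopf algebra in $\cV$ form an invertible object, and the Hopf algebra is isomorphic to its dual tensored with this object \cite{BKLT}. So $\delta_r$ is invertible and $\cD_r^+\cong\delta_r\otimes(\cD_r^+)^*$. With $\Theta_r=\ch\cD_r^-$, the Chevalley involution gives
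\begin{equation}\label{selfdual}
\ch\cD_r^+=\ch\delta_r\cdot\Theta_r.
\end{equation}
Note that $\hgt\delta_r<p^r\hgt\varpi$. We define an involution $\kappa\mapsto\kappa^\dagger$ of $\cA$, depending on $r$, by
\[V_{\kappa^\dagger}=\delta_r\otimes V_\kappa^*.\]

Let $\cC_r$ be the category of $\cD_r$-modules of finite length in $\cV$ on which $\cD_r^0$ acts canonically. It is a tensor category, so its projective objects are injective \cite[Proposition 6.1.3]{EGNO}. Its simple objects are the heads $\LL_r(\kappa)$ of the modules $\MM_r(\kappa)=\cD_r^-\otimes V_\kappa$. A subobject of $\MM(\kappa)$ lies in the radical exactly when $\cD^+$ does not map it nontrivially to the top component. The same holds for $\MM_r(\kappa)$ and $\cD_r^+$. So \eqref{agree} shows that $\MM_r(\kappa)$ and $\LL_r(\kappa)$ agree with $\MM(\kappa)$ and $\LL(\kappa)$ in heights greater than $\hgt\kappa-p^r$.

For $V\in\cV$ let $\II(V)=\cD_r\otimes_{\cD_r^0}V\cong\cD_r^-\otimes\cD_r^+\otimes V$. We have $\Hom_{\cC_r}(\II(V),N)=\Hom_\cV(V,N)$. So $\II(V)$ is projective, and the projective cover of a simple module $S$ occurs in it with multiplicity $\dim\Hom_\cV(V,S)$. The top component of $\II(\delta_r^{-1}\otimes V_\mu)$ is $V_\mu$. Let $\QQ_r(\mu)$ be the indecomposable summand containing it.

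\begin{lem}\label{recip}
The module $\QQ_r(\kappa^\dagger)$ is the projective cover of $\LL_r(\kappa)^*$. If we write
\[\ch\QQ_r(\kappa^\dagger)=\Theta_r\sum_{\xi\in\cA}q_{\kappa\xi}\ch V_{\xi^\dagger},\]
then $q_{\kappa\xi}=[\MM(\xi):\LL(\kappa)]$ whenever $\hgt\xi-\hgt\kappa<p^r$.
\end{lem}
\begin{proof}
Let $S$ be the head of $\QQ_r(\kappa^\dagger)$, which is a summand of $\II(V_\kappa^*)$. Then $S$ contains $V_\kappa^*$. It contains no simple $V$ of smaller height. Otherwise $\QQ_r(\kappa^\dagger)$ would be a summand of $\II(V)$, all of whose heights are less than $\hgt\kappa^\dagger$. So $S^*$ has top component $V_\kappa$, and $S=\LL_r(\kappa)^*$.

Write $[N:V]=\dim\Hom_\cV(V,N)$. By the first part and \eqref{selfdual},
\[\ch\delta_r\cdot\Theta_r^2\cdot\ch V_\nu^*=\ch\II(V_\nu^*)=\sum_\kappa[\LL_r(\kappa):V_\nu]\,\ch\QQ_r(\kappa^\dagger).\]
Divide by $\ch\delta_r\cdot\Theta_r$ and compare the coefficients of $V_\xi^*$. Since $[\cD_r^-\otimes V_\nu^*:V_\xi^*]=[\cD_r^-\otimes V_\xi:V_\nu]$, we get
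\[[\MM_r(\xi):V_\nu]=\sum_\kappa q_{\kappa\xi}\,[\LL_r(\kappa):V_\nu].\]
Thus $\ch\MM_r(\xi)=\sum_\kappa q_{\kappa\xi}\ch\LL_r(\kappa)$, where only $\kappa$ with $\hgt\kappa\le\hgt\xi$ occur. In heights greater than $\hgt\xi-p^r$ we may drop the subscripts $r$, and the claim follows.
\end{proof}

Finally, $\Dist L_r$ acts trivially on the character $p^rN\varpi$ of $L$ for any $N\in\Z$. So $V_{p^rN\varpi}$, with the trivial action of $\cD_r$, is an invertible object of $\cC_r$. It follows that
\begin{equation}\label{shift}
\QQ_r(\mu+p^rN\varpi)\cong\QQ_r(\mu)\otimes V_{p^rN\varpi}.
\end{equation}

\subsection{Semisimplifying Tilting Modules}\label{sstilt}
We now come to the central step, which says that singular vectors lift.

\begin{prop}\label{lift}
Let $\lambda$ be $D$-deep and let $M=\TT(\lambda)$. Let $\mu\in\cA$ satisfy $\hgt\mu>\hgt\lambda-D$. Then every morphism $V_\mu\to\ov M$ whose image is killed by $\cD^+_+$ is the semisimplification of an $L$-map $\TT_L(\mu)\to M^U$.
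\end{prop}
\begin{proof}
Let $A=\Phi^\bullet(\KK[U])$. This is a commutative Hopf algebra in graded objects of $\cV$. It lives in degrees $t\le0$, and $A^0$ is the graded dual of $\cD^+$. Consider the group schemes $\mathbf U=\Spec A$ and $\ov U=\Spec A^0$. The Hopf maps $A^0\to A\to A^0$ make $\ov U$ a subgroup and a retract of $\mathbf U$. The coaction of $\KK[U]$ on $M$ makes $\ov M$ a $\mathbf U$-module concentrated in degree $0$. The cohomology $H^s(\mathbf U,\ov M)$ is graded by degree and by height, and we write $H^s(\mathbf U,\ov M)^t_h$ for its components.

Fix a height $h>\hgt\lambda-D$. Let $C^s=(M\otimes\KK[U]_+^{\otimes s})_h$ be the height $h$ part of the normalized Hochschild complex of $U$. The augmentation ideal $\KK[U]_+$ has heights at most $-1$, so this is a bounded complex of finite-dimensional $L$-modules. By Lemma \ref{deep} it is a resolution of $(M^U)_h$. Hence there is a spectral sequence
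\[E_1^{s,t}=\Phi^t(C^s)\Longrightarrow\Phi^{s+t}((M^U)_h).\]
Since $\Phi^\bullet$ is monoidal, the first page is the normalized Hochschild complex of $\mathbf U$ with coefficients in $\ov M$. So $E_2^{s,t}=H^s(\mathbf U,\ov M)^t_h$. This vanishes for $t>0$, and $E_2^{s,0}=H^s(\ov U,\ov M)_h$.

We prove the following two statements together, by descending induction on $h$. They are trivial for $h>\hgt\lambda$.
\begin{enumerate}
\item[(a)] $H^s(\ov U,\ov M)_h=0$ for $s>0$.
\item[(b)] The map $\Phi^0((M^U)_h)\to H^0(\ov U,\ov M)_h$ is surjective.
\end{enumerate}
Assume (a) in all heights greater than $h$. We claim that
\begin{equation}\label{vanish}
E_2^{s,t}=0\qquad\text{if }t<0\text{ and }s+t>0.
\end{equation}

Let $B=\Ind_{\ov U}^{\mathbf U}\one$. Because $\ov U$ is a retract of $\mathbf U$, we have $A\cong B\otimes A^0$, and induction from $\ov U$ is exact. By the tensor identity and Shapiro's lemma, $H^a(\mathbf U,N\otimes B)=H^a(\ov U,N)$ for every $\mathbf U$-module $N$. The $\mathbf U$-module $B'=B/\one$ lives in degrees at most $-1$ and in heights at most $-1$. The resolution
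\[0\to\ov M\to\ov M\otimes B\to\ov M\otimes B'\otimes B\to\ov M\otimes B'^{\otimes2}\otimes B\to\cdots\]
shows that $H^s(\mathbf U,\ov M)^t_h$ is filtered by subquotients of the objects
\[H^a(\ov U,\ov M\otimes B'^{\otimes b})^t_h,\qquad a+b=s.\]
Let $t<0$. Only terms with $1\le b\le-t$ can be nonzero, for reasons of degree. For $b\ge1$, the height filtration of $B'^{\otimes b}$ has quotients that are trivial $\ov U$-modules of negative height. For such a quotient $N$, the object $H^a(\ov U,\ov M\otimes N)_h$ involves $H^a(\ov U,\ov M)$ only in heights greater than $h$. So it vanishes for $a>0$, by induction. Thus only $a=0$ contributes, and then $s=b\le-t$. This proves \eqref{vanish}.

A differential on page $j\ge2$ leaving position $(s,0)$ lands in position $(s+j,1-j)$, which is zero by \eqref{vanish}. No such differential enters the row $t=0$, because the rows above it vanish. Therefore $E_2^{s,0}=E_\infty^{s,0}$. For $s=0$ this is (b). For $s>0$ it shows that $H^s(\ov U,\ov M)_h$ is a subquotient of $\Phi^s((M^U)_h)$, which is zero by Lemma \ref{deep} and ($\Phi$3). This gives (a) and completes the induction.

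Now $H^0(\ov U,\ov M)$ is the largest subobject of $\ov M$ killed by $\cD_+^+$. By (b) and the semisimplicity of $\cV$, the given morphism factors through $\Phi^0((M^U)_h)$ with $h=\hgt\mu$. We conclude by Lemma \ref{deep} and ($\Phi$3).
\end{proof}

The next result is the sense in which $\ov{\TT(\lambda)}$ is indecomposable near its top.

\begin{thm}\label{indec}
Let $\lambda$ be $D$-deep, let $M=\TT(\lambda)$, and let $\mu\in\cA$ satisfy $\hgt\mu>\hgt\lambda-D$. Suppose that $a:V_\mu\to\ov M$ and $b:\ov M\to V_\mu$ are morphisms in $\cV$ such that $\cD^+_+$ kills the image of $a$, the morphism $b$ vanishes on $\cD^-_+\ov M$, and $ba\ne0$. Then $\mu=\lambda$.
\end{thm}
\begin{proof}
By Proposition \ref{lift}, $a$ lifts to an $L$-map $\tilde a:\TT_L(\mu)\to M^U$. By the dual statement, $b$ lifts to a $U^-$-invariant $L$-map $\tilde b:M\to\TT_L(\mu)$. The composite $\tilde b\tilde a$ is a nonzero scalar. The image under $\tilde a$ of a highest weight vector is a highest weight vector for $G$. The composite of $\tilde b$ with the coordinate along that vector is a lowest weight vector of $M^*$. These give $G$-maps $\Delta(\mu)\to M\to\nabla(\mu)$ whose composite is nonzero in weight $\mu$. Now apply Lemma \ref{summand}.
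\end{proof}

\begin{thm}\label{proj}
Let $\lambda\in\cA$ be $D$-deep, where $D=p^r\hgt\varpi$. Then in $\cC_r$ we have
\[\ov{\TT(\lambda)}\cong\QQ_r(\lambda)\oplus M',\]
where all heights of $M'$ are at most $\hgt\lambda-p^r$.
\end{thm}
\begin{proof}
Put $M=\TT(\lambda)$. Every simple summand of $\ov M$ of height $\hgt\lambda$ satisfies the hypotheses of Theorem \ref{indec}. The weight $\lambda$ occurs once in $M$, and $\TT_L(\lambda)$ is a summand of $M$. So the top component of $\ov M$ is $V_\lambda$.

The inclusion $\Delta(\lambda)\subset M$ has a cokernel with a Weyl filtration. By ($\Phi$3), it remains injective after applying $\Phi^0$. By Lemma \ref{deep}(2), the action map $\cD^-\otimes V_\lambda\to\ov M$ is therefore injective in heights greater than $\hgt\lambda-D$. Since $\hgt\delta_r<D$, the map
\begin{equation}\label{free}
\cD_r^-\otimes V_\lambda\to\ov M
\end{equation}
is injective. The dual statement says that $\cD^+_r\otimes V_\lambda^*\to\ov M^*$ is injective. Restricting this to $\delta_r$ and dualizing, we see that the action $\delta_r\otimes\ov M\to\ov M$ has the top component in its image. So there is a morphism $\delta_r^{-1}\otimes V_\lambda\to\ov M$ such that the induced map
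\[\varphi:\II(\delta_r^{-1}\otimes V_\lambda)\to\ov M\]
is an isomorphism on top components.

The submodule of $\QQ_r(\lambda)$ generated by its top component is a quotient of $\cD_r^-\otimes V_\lambda$. By \eqref{free}, $\varphi$ is injective on this submodule. But $\QQ_r(\lambda)$ is an indecomposable injective object, so its socle is simple and lies in this submodule. Hence $\varphi$ is injective on $\QQ_r(\lambda)$, and the image splits off. Let $M'$ be a complement.

Suppose that $M'$ has a height greater than $\hgt\lambda-p^r$. Choose a summand $V_\mu\subset M'$ in $\cV$ of maximal height, with inclusion $a:V_\mu\to\ov M$ and a projection $b:\ov M\to V_\mu$ that vanishes on $\QQ_r(\lambda)$. Then $\hgt\mu<\hgt\lambda$. By maximality, the augmentation ideal of $\cD_r^+$ kills the image of $a$. Similarly $b$ vanishes on the image of the augmentation ideal of $\cD_r^-$. The parts of $\cD^\pm$ of absolute height at least $p^r$ cannot act nontrivially out of or into height $\hgt\mu$, respectively, since $\ov M$ has no heights above $\hgt\lambda$. So by \eqref{agree}, the hypotheses of Theorem \ref{indec} hold. This gives $\mu=\lambda$, a contradiction.
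\end{proof}

\subsection{Main Theorem}
We can now assemble the character formula.

\begin{thm}\label{maint}
Let $\kappa\in\cA$ and $r\ge1$. Let $N$ be any integer such that $\lambda=\kappa^\dagger+p^rN\varpi$ is $(p^r\hgt\varpi)$-deep; all large $N$ qualify. Then
\[\sum_{\xi\in\cA}[\MM(\xi):\LL(\kappa)]\,\ch V_{\xi^\dagger+p^rN\varpi}\ \equiv\ \Omega\cdot\sum_\mu\varepsilon(\mu)\,(\TT(\lambda):\nabla(\mu))\,\ch V_{\mu_0}\]
modulo terms of height at most $\hgt\lambda-p^r$. Thus every multiplicity $[\MM(\xi):\LL(\kappa)]$, and hence every character $\ch\LL(\kappa)$, is determined by the antispherical $p$-Kazhdan--Lusztig polynomials of the affine Weyl group of $G$.
\end{thm}
\begin{proof}
We work modulo heights at most $\hgt\lambda-p^r$. By Theorem \ref{proj}, we have $\ch\QQ_r(\lambda)\equiv\psi(\ch\TT(\lambda))$. By \eqref{shift}, \eqref{agree} and Lemma \ref{recip}, $\ch\QQ_r(\lambda)$ is congruent to $\Theta$ times the left side of the formula. By Lemma \ref{deep}(2) and \eqref{fusion}, $\psi(\ch\TT(\lambda))$ is congruent to $\Theta$ times the right side. Since $\Theta$ has leading term $1$, we may cancel it.

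The formula gives $[\MM(\xi):\LL(\kappa)]$ as soon as $p^r>\hgt\xi-\hgt\kappa$. The last assertion now follows from Theorem \ref{rw}.
\end{proof}

\section{Exceptional Lie Superalgebras in Characteristics $3$ and $5$}
In this section, we specialize Theorem \ref{maint} to supergroups. We assume that \emph{all simple factors of $L$ have type $A_{p-2}$, and that $Z(L)$ is connected.}

This holds in every row of the table in the introduction. The type of $L$ can be read off from the table. Connectedness means that $X/\Z R_L$ has no torsion, which is clear for $F_4$ and $E_8$. For $E_6$ the torsion is a $2$-group that embeds in $X/\Z R\cong\Z/3\Z$. For $E_7$, the only nonempty half-sum of distinct simple roots that lies in $X$ is $(\alpha_2+\alpha_5+\alpha_7)/2$.

\subsection{The Supergroup}
The set $\cA$ now consists of the weights that are zero or minuscule on each factor of $L$, so $\cA\to\ov X$ is a bijection. The natural module of $SL_{p-1}$ is the block $J_{p-1}(0)$, which semisimplifies to an odd line \cite[\S3.2]{Kan}. Its $j$-th exterior power semisimplifies to the $j$-th power of that line. So $FV_\mu$ is one-dimensional, of parity $|\ov\mu|=\langle\mu,\tau\rangle\bmod2$. Thus $\cV$ is the category of $\ov X$-graded super vector spaces whose parity is determined by the weight, and $K(\cV)=\Z[\ov X]$. We index modules by $\ov X$ from now on.

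Let $Z$ be the identity component of the scheme-theoretic centralizer of $e$ and $\tau$ in $G$. It contains $Z(L)$, and it acts on $\ov\g$ by functoriality.

\begin{prop}\label{supergroup}
The group $Z$ is smooth, with Lie algebra $\ov\g_{\ov0}$ and maximal torus $Z(L)$. Let $\ov G$ be the algebraic supergroup with Harish-Chandra pair $(Z,\ov\g)$. Then $\Dist\ov G\cong\cD$, and up to a change of parity every simple $\ov G$-module is isomorphic to some $\LL(\kappa)$.
\end{prop}
\begin{proof}
Apply Proposition \ref{coords} to the three factors of the big cell. This identifies the formal neighborhood of $1$ in $G$ with that of $0$ in $\g$, compatibly with $e$ and $\tau$. So $Z$ is smooth, and its Lie algebra is the kernel of $e$ in degree $0$. By Lemmas \ref{centered} and \ref{adjoint}, this kernel comes only from the blocks $J_1(0)$, so it is $\ov\g_{\ov0}$. We have $\mathfrak l=\Lie Z(L)\oplus[\mathfrak l,\mathfrak l]$. The second summand is a sum of copies of $\mathfrak{sl}_{p-1}$, which are negligible. Hence $\ov{\mathfrak l}=\Lie Z(L)$, and $Z(L)$ is a maximal torus of $Z$.

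The identity $[x,[x,x]]=0$ holds for odd $x\in\ov\g$, because $\ov\g$ embeds in the associative superalgebra $\cD$. So $(Z,\ov\g)$ is a Harish-Chandra pair. By \cite{Mas} it defines an algebraic supergroup $\ov G$, with $\Dist\ov G=\Dist Z\otimes_{U(\ov\g_{\ov0})}U(\ov\g)$.

The subalgebra $\Dist Z\subset\Dist G$ is killed by $e$ and has degree $0$, so it maps to $\cD$. Its adjoint action on $\ov\g\subset\cD$ is the one induced by $Z$. We obtain a Hopf map $\Dist\ov G\to\cD$ which is the identity on $\ov\g$. The dual map is a map between two completed symmetric superalgebras on $\ov\g^*$, and is the identity on cotangent spaces. It is therefore an isomorphism. In the same way $\cD^0=\Dist Z(L)$, and its canonical action is the action by weights.

Since $\ov G$ is connected, a simple $\ov G$-module is a simple $\cD$-module. It is finite-dimensional, so its heights are bounded above.
\end{proof}

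\subsection{The Character Formula}
Let $\ov R^+_{\ov0}$ and $\ov R^+_{\ov1}$ be the weights of the even and odd parts of $\ov\uu$, counted with multiplicity. These are the positive roots of $\ov\g$. The Verma module has the usual character $e^\kappa\Theta$, where
\[\Theta=\prod_{\beta\in\ov R^+_{\ov1}}(1+e^{-\beta})\prod_{\beta\in\ov R^+_{\ov0}}(1-e^{-\beta})^{-1}.\]
Decompose $\uu$ into $\ov X$-homogeneous Jordan blocks $J$ for $e$, and let $\beta_J$ be the weight of $J$.

\begin{thm}\label{superthm}
Let $\kappa\in\ov X$ and $r\ge1$. For an integer $N$, let $\lambda\in\cA$ be the weight with
\[\ov\lambda=-\kappa+(p^r-1)\sum_{\beta\in\ov R^+_{\ov0}}\beta+\sum_{\beta\in\ov R^+_{\ov1}}\beta+p^rN\ov\varpi.\]
Take $N$ so large that $\langle\lambda,\alpha^\vee\rangle\ge3p^r\hgt\varpi$ for all $\alpha\in\Sigma\setminus I$. Then
\[\sum_\gamma[\MM(\kappa+\gamma):\LL(\kappa)]\,e^{-\gamma}\ \equiv\ \frac{\sum_\mu\varepsilon(\mu)\,(\TT(\lambda):\nabla(\mu))\,e^{\ov\mu-\ov\lambda}}{\prod_{\dim J>1}\bigl(1-(-1)^{|\beta_J|}e^{-p\beta_J}\bigr)}\]
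modulo terms of height at most $-p^r$.
\end{thm}
\begin{proof}
We need to compute $\delta_r$ and $\Omega$. By Proposition \ref{coords}, $\KK[U]$ is the tensor product of the algebras $\Sym J^*$. The algebra $\KK[U_r]$ is obtained by killing the $p^r$-th powers of the generators in each factor.

If $\dim J=1$, then the factor $\KK[x]$ becomes $\KK[x]/(x^{p^r})$. If $\dim J>1$, then by the proof of Lemma \ref{sym} the centered non-projective blocks of $\Sym J^*$ lie in polynomial degrees less than $p$, where nothing is killed. So $(\cD_r^+)^*$ is the quotient of $\Sym(\ov\uu^*)$ by the $p^r$-th powers of the even generators. Hence $\delta_r$ has weight $(p^r-1)\sum_{\ov R^+_{\ov0}}\beta+\sum_{\ov R^+_{\ov1}}\beta$.

Now let $\dim J>1$. By \eqref{period}, raising the polynomial degree in $\Sym J^*$ by $p$ adds $-p\beta_J$ to the weight and $w$ to the cohomological degree. Here $w$ is the lowest degree of $J^*$, so $w\equiv|\beta_J|\pmod2$. Therefore $J$ contributes the factor $(1-(-1)^{|\beta_J|}e^{-p\beta_J})^{-1}$ to $\Omega$. Finally $\ov{\mu_0}=\ov\mu$, so the statement is that of Theorem \ref{maint} divided by $e^{\ov\lambda}$.
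\end{proof}

\begin{cor}\label{twelve}
For each of the twelve Lie superalgebras in the table, the characters of all simple $\ov G$-modules are given by Theorems \ref{superthm} and \ref{rw}, in terms of $p$-Kazhdan--Lusztig polynomials for the group $G$ in the same row. \qed
\end{cor}

\subsection{An Example}
As a check, we take the example of \cite[\S3.4]{Kan}, where $G=GL_3$, $p=3$ and $\ov\g=\mathfrak{gl}_{1|1}$. Let $I=\{\alpha_1\}$. Then $\ov X=\Z^2$, with $\ov\mu=(\mu_1+\mu_2,\mu_3)$. The module $\uu$ is a single block of size $2$, with odd weight $\beta=(1,-1)$. So $\Theta=1+e^{-\beta}$ and $\Omega=(1+e^{-3\beta})^{-1}$.

Suppose that $\kappa_1$ is odd. Then $\lambda=(a,a,c)$ with $2a+c=-\kappa_1-\kappa_2$. The only dominant $\mu\le\lambda$ with $\ov\mu=\ov\lambda-\beta$ is $\lambda-\alpha_2$, and $\varepsilon(\lambda-\alpha_2)=1$. The multiplicity $(\TT(\lambda):\nabla(\lambda-\alpha_2))$ is computed in $SL_2$. It is $1$ if $3\mid a-c$, and $0$ otherwise. So Theorem \ref{superthm} says that $\LL(\kappa)$ occurs in $\MM(\kappa+\beta)$ exactly when $3\mid\kappa_1+\kappa_2$. This is the familiar condition that the identity matrix acts by zero.

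\subsection{Restricted Modules}
For $\kappa\in\ov X$, let $\LL^{\mathrm{res}}(\kappa)$ be the simple $\ov X$-graded restricted $\ov\g$-module of highest weight $\kappa$. Up to a change of parity, these give all simple restricted $\ov\g$-modules. In the $E_6$ cases they include the simple restricted modules of the simple quotient of $\ov\g$ by its center.

\begin{cor}\label{restricted}
Let $\ov\g$ be one of the twelve Lie superalgebras in the table. For all $\kappa,\gamma\in\ov X$,
\[\dim\LL^{\mathrm{res}}(\kappa)_{\kappa-\gamma}=\min_{\eta\in\ov X}\ \dim\LL(\kappa+p\eta)_{\kappa+p\eta-\gamma}.\]
If $\hgt\gamma<p^r$, it suffices to let $\eta$ run over representatives of $\ov X/p^{r-1}\ov X$.
\end{cor}
\begin{proof}
In heights within $p^r$ of the top, a simple highest weight module over $\Dist\ov G$ agrees with the simple module over the $r$-th Frobenius kernel of $\ov G$. So its weight multiplicities there, counted from the top, depend only on the highest weight modulo $p^r$. This gives the last claim. A shift of $\LL^{\mathrm{res}}(\kappa)$ is a subquotient of each $\LL(\kappa+p\eta)$, which gives the inequality $\le$. It remains to see that equality is attained. We adapt the usual argument for lifting restricted modules.

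The last column of the table shows that $\ov\g_{\ov0}$ has no nonzero nilpotent ideal spanned by root vectors. So $Z$ is reductive. The fundamental group of its derived subgroup has order prime to $p$. Indeed, this could fail only for $\g(2,6)^{(1)}$ and $\g(2,3)^{(1)}$, where $Z$ is semisimple of type $A_5$ or $A_2A_1$. In those cases $Z$ contains the center $\mu_3$ of $E_6$, so it does not fail. Hence there is a central isogeny $\widetilde Z\to Z$ of degree prime to $p$ such that $\widetilde Z$ has simply connected derived subgroup. The two groups have the same hyperalgebra. The weight lattice $X'$ of $\widetilde Z$ satisfies $X'/p^rX'=\ov X/p^r\ov X$.

Let $S=\LL^{\mathrm{res}}(\kappa)$. The connected group $\widetilde Z$ acts on the restricted enveloping algebra of $\ov\g$ and preserves the annihilator of $S$. So it acts on the quotient $\operatorname{End}(S)$, giving a homomorphism $\widetilde Z\to PGL(S)$. This lifts to $GL(S)$, because the derived subgroup is simply connected. The differential of the lift differs from the given action of $\ov\g_{\ov0}$ by a restricted character of $\ov\g_{\ov0}$. Such a character is the differential of a character of $\widetilde Z$, and twisting removes it.

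Thus $S$ is a module over the Harish-Chandra pair $(\widetilde Z,\ov\g)$. It is therefore a simple highest weight module over $\Dist\ov G$, with highest weight $\kappa'\in\kappa+pX'$. Equality holds for any $\eta$ such that $\kappa+p\eta\equiv\kappa'$ modulo $p^rX'$.
\end{proof}

\subsection{Some Remarks}\label{remarks}
The lifting in Proposition \ref{lift} is a phenomenon near the highest weight. For $G=GL_{m+n(p-1)}$ one obtains $\ov G=GL(m|n)$. The $G$-endomorphisms of a tensor power of the natural module all come from the symmetric group. By \cite{CEKO}, the $\ov G$-endomorphisms of its semisimplification do not always do so. So semisimplification is not a full functor from $\Tilt G$ to $\Rep\ov G$.

Theorem \ref{maint} reduces each weight multiplicity to a finite computation with $p$-Kazhdan--Lusztig polynomials. As with the formulas of \cite{RW,Sob} for reductive groups, the weights involved are large, and we do not claim that the computation is practical in type $E_8$. The theorem can also be read from right to left. Whenever the characters $\ch\LL(\kappa)$ are known, as they are for $\mathfrak{gl}_{1|1}$, it evaluates alternating sums of multiplicities in infinitely many tilting $G$-modules.

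\end{document}
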